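\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}

\title{Which Representations Have Only Even Hessenberg Varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an irreducible representation of a complex simple group $G$ of rank at least two. We show that if $\dim V>\dim G$, then some Hessenberg variety attached to $V$ has nonzero cohomology in an odd degree, and so has no affine paving. Conversely, if $\dim V\le\dim G$, then the odd cohomology of every Hessenberg variety attached to $V$ vanishes, except possibly when $V$ is the spin representation of $Spin_{13}$.
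\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the combinatorics of Springer fibers and Hessenberg varieties rests on the vanishing of their odd cohomology. Goresky, Kottwitz and MacPherson \cite{GKM} attached Hessenberg varieties to every representation of a reductive group, and in that generality the vanishing can fail. This paper is about the following question:
\begin{center}
For which representations do all Hessenberg varieties have only even cohomology?
\end{center}
We answer it for all irreducible representations of simple groups but one.

Let $G$ be a connected reductive group over $\C$, with Borel subgroup $B$ and flag variety $\B=G/B$. All $G$-modules are rational and finite-dimensional, and cohomology has rational coefficients.

\begin{definition}
A \textbf{Hessenberg space} in a $G$-module $V$ is a $B$-stable subspace $H\subseteq V$. For $x\in V$, the corresponding \textbf{Hessenberg variety} is
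\[
\B(x,H):=\{gB\in\B : g^{-1}x\in H\}.
\]
\end{definition}

\begin{definition}
A variety is \textbf{even} if its compactly supported cohomology vanishes in odd degrees. A $G$-module $V$ is \textbf{even} if $\B(x,H)$ is even for every $x\in V$ and every Hessenberg space $H\subseteq V$. Otherwise $V$ is \textbf{odd}.
\end{definition}

\begin{question}[\bf the parity problem]\label{q.parity}
Which irreducible modules for simple groups are even?
\end{question}

We have not seen Question~\ref{q.parity} stated in print, but many of its cases have been studied. The adjoint representation gives the varieties of De Mari, Procesi and Shayman \cite{DPS}. Here the basic result is that of De Concini, Lusztig and Procesi \cite{DLP} on Springer fibers. Affine pavings were constructed in type A by Tymoczko \cite{Tym}, and in further cases by Precup \cite{Pre}, Fresse \cite{Fre} and Xue \cite{Xue}. Precup and Sommers \cite{PS} treat the odd cohomology in all types when $x$ is nilpotent and $H$ contains the Borel subalgebra. For unstable vectors in graded Lie algebras there are parity theorems of Lusztig \cite{Lus} and Lusztig--Yun \cite{LY}.

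On the other side, Bernstein and Kazhdan found an elliptic curve in an affine Springer fiber (see the appendix to \cite{KL}). Hessenberg varieties with odd cohomology appear also in the work of Oblomkov--Yun \cite{OY} and Chen--Vilonen--Xue \cite{CVX}. Our first result says that such examples are the rule.

\begin{theorem}[See Theorem~\ref{thm.large} below]\label{large.intro}
Let $G$ be simple of rank at least two. Every irreducible $G$-module $V$ with $\dim V>\dim G$ is odd. In particular, some Hessenberg variety attached to $V$ has no affine paving.
\end{theorem}

The assumption on the rank is needed, since every closed subvariety of $\PP^1$ is even. Our second result shows that the bound on the dimension is the right one.

\begin{theorem}[See Theorems~\ref{thm.small} and~\ref{thm.little} below]\label{small.intro}
Let $G$ be simple and let $V$ be an irreducible $G$-module with $\dim V\le\dim G$, other than the spin module in type $B_6$. Then $V$ is even.
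\end{theorem}

No condition is placed on $x$ or $H$ in Theorem~\ref{small.intro}, so the varieties in question are often singular and reducible. The adjoint case is essentially known from the papers cited above. We include a short proof of it, because we need it for arbitrary $H$ and because the same argument handles other modules. The most delicate modules are the little adjoint modules in types $C_n$ and $F_4$.

Together, the two theorems answer Question~\ref{q.parity} apart from a single module, which we have not been able to decide.

\begin{question}
Is the $64$-dimensional spin module for $Spin_{13}$ even?
\end{question}

Section~\ref{sec.prelim} fixes notation and shows that evenness passes to Levi subgroups. In Section~\ref{sec.large} we use this fact, together with a supply of curves of positive genus, to prove Theorem~\ref{large.intro}. Theorem~\ref{small.intro} is proved in Section~\ref{sec.small}, apart from the little adjoint modules, which are the subject of Section~\ref{sec.little}.

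\section{Notation and preliminary results}\label{sec.prelim}

\subsection{Roots, weights, and line bundles}
Fix a maximal torus $T\le B$. We write $\g$ for the Lie algebra of $G$, $W$ for the Weyl group, $\Phi$ for the root system, $\Phi^+$ for the roots of $B$, and $2\rho$ for their sum. A representative of $w\in W$ is denoted by $\dot w$. Simple roots $\alpha_i$, fundamental weights $\omega_i$ and coordinates $\ep_i$ follow Bourbaki. The $\mu$-weight space of $V$ is $V_\mu$. If $M\le G$ is a connected reductive subgroup containing $T$, we put $B_M=B\cap M$ and write $\B_M(x,H)$ for Hessenberg varieties in $M/B_M$.

For a weight $\mu$, let $\mathcal L(\mu)=G\times_B\C_{-\mu}$. This line bundle is globally generated if $\mu$ is dominant, and the canonical bundle of $\B$ is $\mathcal L(-2\rho)$. We denote $c_1(\mathcal L(\mu))\in H^2(\B)$ again by $\mu$.

The center of $G$ acts on an irreducible module by scalars, so the evenness of such a module depends only on the action of $[\g,\g]$. It is unchanged by diagram automorphisms, and hence by passing to the dual.

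\subsection{Small modules}\label{sec.list}
Let $G$ be simple of rank at least two. We call a nontrivial irreducible module \textbf{small} if its dimension is at most $\dim G$, and \textbf{large} otherwise. By \cite{AVE}, the small modules are the following, up to diagram automorphisms.
\begin{itemize}
\item[(S1)] The adjoint modules.
\item[(S2)] The modules in the table below.
\item[(S3)] The modules $(G_2,\omega_1)$, $(B_4,\omega_4)$ and $(B_5,\omega_5)$.
\item[(S4)] The little adjoint modules $(C_n,\omega_2)$, $n\ge3$, and $(F_4,\omega_4)$.
\item[(S5)] The module $(B_6,\omega_6)$.
\end{itemize}
\[
\begin{array}{|c|c|c||c|c|c|}\hline
G&\text{weight}&\widetilde G&G&\text{weight}&\widetilde G\\ \hline
A_n&\omega_1&A_{n+1}&C_n&\omega_1&C_{n+1}\\
A_n&2\omega_1&C_{n+1}&C_3&\omega_3&F_4\\
A_n\ (n\ge3)&\omega_2&D_{n+1}&D_n&\omega_1&D_{n+1}\\
A_n\ (n=5,6,7)&\omega_3&E_{n+1}&D_n\ (n=5,6,7)&\omega_n&E_{n+1}\\
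B_n&\omega_1&B_{n+1}&E_6&\omega_1&E_7\\
B_3&\omega_3&F_4&E_7&\omega_7&E_8\\ \hline
\end{array}
\]
In each entry, $\widetilde G$ has a maximal Levi subgroup of the same type as $G$, and the module is the degree one part of the corresponding grading of the Lie algebra of $\widetilde G$.

\subsection{Restriction to Levi subgroups}
If $\C^*$ acts on a projective variety $Y$, then
\begin{equation}\label{eq.loc}
\dim H^{\mathrm{odd}}(Y^{\C^*})\le\dim H^{\mathrm{odd}}(Y);
\end{equation}
see \cite[Chapter VII, Theorem 2.2]{Bre}.

\begin{lemma}\label{lem.levi}
Let $L$ be a Levi subgroup of $G$, and let $V'$ be an irreducible $L$-submodule of a $G$-module $V$. If $V'$ is odd, then so is $V$.
\end{lemma}

\begin{proof}
After conjugating, $L$ is the centralizer of a dominant cocharacter $\tau$ of $T$. Let $V=\bigoplus_jV[j]$ be the grading defined by $\tau$. Then $V'\subseteq V[k]$ for some $k$. Choose $x\in V'$ and a $B_L$-stable subspace $H'\subseteq V'$ such that $\B_L(x,H')$ is not even. The subspace $H=H'\oplus\bigoplus_{j>k}V[j]$ is $B$-stable. As $\tau$ preserves the line $\C x$, it acts on $\B(x,H)$. Now $L/B_L$ is a connected component of $\B^\tau$, and it meets $\B(x,H)$ in $\B_L(x,H')$. The lemma follows from \eqref{eq.loc}.
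\end{proof}

We use the lemma as follows. A \textbf{Levi subsystem} of $\Phi$ is the intersection of $\Phi$ with a linear subspace, and it is the root system of a Levi subgroup $L\ge T$. If $V$ is irreducible of highest weight $\lambda$, then $V_\lambda$ generates an irreducible $L$-module having $\lambda$ as an extremal weight. We call this module the \textbf{restriction of $\lambda$} to the subsystem. If it is odd, then so is $V$.

\section{Large modules}\label{sec.large}

This section is devoted to Theorem~\ref{large.intro}, which in the language of Section~\ref{sec.list} reads as follows.

\begin{theorem}\label{thm.large}
Every large module for a simple group of rank at least two is odd.
\end{theorem}

We first find Hessenberg curves of positive genus in low rank, and then apply Lemma~\ref{lem.levi}.

\begin{lemma}\label{lem.curve}
Let $d=\dim\B$, and let $D\subseteq V^*$ be a $B$-submodule of dimension $d-1$, with weights $\mu_1,\dots,\mu_{d-1}$. Put $\kappa=\sum_i\mu_i-2\rho$ and $c=\prod_i\mu_i\in H^{2d-2}(\B)$. If $c\ne0$ and $\int_\B\kappa c\ge0$, then $V$ is odd. The inequality holds whenever $\kappa$ is dominant.
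\end{lemma}

\begin{proof}
Let $H\subseteq V$ be the annihilator of $D$. The vector bundle $G\times_B(V/H)$ is generated by its sections $x\in V$, and its Chern roots are the $\mu_i$. For general $x$, the zero scheme $C=\B(x,H)$ is therefore a smooth curve of class $c$. It is nonempty since $c\neq 0$. By adjunction, its canonical bundle is $\mathcal L(\kappa)|_C$, which has degree $\int_\B\kappa c$. This degree is nonnegative if $\kappa$ is dominant. When it is nonnegative, some component of $C$ has positive genus.
\end{proof}

\begin{proposition}\label{prop.rank2}
Theorem~\ref{thm.large} holds in rank two.
\end{proposition}

\begin{proof}
The real cohomology ring of $\B$ is a polynomial ring in two variables modulo a definite quadratic form and a form of degree $d$. The quadratic form is irreducible over $\mathbb R$. So a product of $d-1$ nonzero weights is nonzero in $H^*(\B)$.

Let $\lambda=a\omega_1+b\omega_2$ be the highest weight of $V^*$. In type $A_2$ we may assume that $a\ge b$. If in addition $b=0$, then $a\ge3$. In that case, take $H$ to be the annihilator of $(V^*)_\lambda$. For general $x$, the variety $\B(x,H)$ is a $\PP^1$-bundle over a smooth plane curve of degree $a$, so $V$ is odd.

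All other large modules appear in the table below. There $ij$ stands for the weight $\lambda-i\alpha_1-j\alpha_2$, and $\kappa$ is written in the basis $\omega_1,\omega_2$. In types $C_2$ and $G_2$, the root $\alpha_1$ is short.
\[
\begin{array}{|c|c|l|c|}\hline
G&(a,b)&\text{weights of }D&\kappa\\ \hline
A_2&a\ge2,\ b\ge1&00,\ 10&(2a-4,\ 2b-1)\\ \hline
C_2&a,b\ge1&00,\ 10,\ 01&(3a-2,\ 3b-3)\\
C_2&a\ge3,\ b=0&00,\ 10,\ 20&(3a-8,\ 1)\\
C_2&a=0,\ b\ge2&00,\ 01,\ 11&(0,\ 3b-5)\\ \hline
G_2&a,b\ge1&00,\ 10,\ 01,\ 11,\ 11&(5a+1,\ 5b-5)\\
G_2&a\ge2,\ b=0&00,\ 10,\ 20,\ 11,\ 21&(5a-8,\ 0)\\
G_2&a=0,\ b\ge2&00,\ 01,\ 02,\ 11,\ 21&(7,\ 5b-9)\\ \hline
\end{array}
\]
The weight $11$ has multiplicity two if $a,b\ge1$, and multiplicity one otherwise. We let $D$ be the sum of the listed weight spaces, except that in weight $21$ we take an arbitrary line. Adding a simple root to a listed weight gives either a listed weight other than $21$ or no weight of $V^*$ at all. Hence $D$ is $B$-stable. In every row the listed weights are nonzero and $\kappa$ is dominant, so Lemma~\ref{lem.curve} applies.
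\end{proof}

In type $A_n$ we write weights as $(n+1)$-tuples, up to adding a constant.

\begin{lemma}\label{lem.four}
The following modules, and their duals, are odd:
\begin{enumerate}
\item $S^2\C^2\otimes S^2\C^2$ for $(SL_2)^2$;
\item $(\C^2)^{\otimes4}$ for $(SL_2)^4$;
\item $(\C^3)^{\otimes3}$ for $(SL_3)^3$;
\item the module of highest weight $(2,1,0,0)$ for $SL_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we take the given module to be $V^*$, with highest weight $\lambda$.

(1) Apply Lemma~\ref{lem.curve} to $D=(V^*)_\lambda$, for which $\kappa=0$.

(2) Let $D$ have weights $\lambda$, $\lambda-\alpha_1$ and $\lambda-\alpha_2$. Since $\omega_i^2=0$ in $H^*(\B)$, we find
\[
c=2\sum_{i<j<k}\omega_i\omega_j\omega_k,\qquad \kappa=-\omega_1-\omega_2+\omega_3+\omega_4 .
\]
Thus $c\ne0$ and $\kappa c=0$.

(3) View $x\in V$ as a trilinear form. Let $p$ and $q$ be the lines of the first two flags. The condition $x(p,q,\cdot)=0$ defines a Hessenberg variety. For general $x$ it is a bundle of flag varieties over a smooth intersection of three divisors of bidegree $(1,1)$ in $\PP^2\times\PP^2$, which is a curve of genus one.

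(4) Let $D$ be the sum of the weight spaces for $(2,1,0,0)$, $(1,2,0,0)$, $(2,0,1,0)$ and $(1,1,1,0)$. The last of these has dimension two. Then $D$ is $B$-stable of dimension five, and $\kappa=(4,4,4,3)$ is dominant. Moreover,
\[
\ep_4\,c=(2\ep_1+\ep_2)(\ep_1+2\ep_2)(2\ep_1+\ep_3)\,\ep_4^3 .
\]
Up to sign, $\ep_4^3$ is the class of the variety of flags with a fixed hyperplane. On that variety $\ep_1+\ep_2+\ep_3=0$, so the three linear factors become the positive roots of $SL_3$. Hence $\int_\B\ep_4c=\pm6$, and $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.large}]
By Proposition~\ref{prop.rank2}, we may assume that the rank $n$ of $G$ is at least three. Let $V$ be an even irreducible module of highest weight $\lambda\ne0$. We show that $V$ is on the list in Section~\ref{sec.list}. We use throughout that no restriction of $\lambda$ is odd, and we refer to the parts of Lemma~\ref{lem.four} as (1)--(4).

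\textbf{Type $A_n$.} Write $\lambda=(\lambda_1\ge\dots\ge\lambda_{n+1}=0)$. Any collection of disjoint sets of coordinates determines a Levi subsystem. Proposition~\ref{prop.rank2} gives $\lambda_1\le2$.

Suppose that $\lambda_1=2$. By (1), the entries $2$ and $0$ are not both repeated. After dualizing, we may assume that $2$ occurs once. By (4), either $1$ does not occur or $0$ occurs once. So $V$ is $S^2\C^{n+1}$ or the adjoint module.

Suppose that $\lambda_1=1$. After dualizing, $\lambda=\omega_k$ with $2k\le n+1$. Then $k\le3$ by (2). If $k=3$, then $n\le7$ by (3).

\textbf{Types $B_n$, $C_n$ and $D_n$.} We may assume that $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$, and that $n\ge 4$ in type $D_n$. For any signs $s_1,\dots,s_n$, the roots $s_i\ep_i-s_j\ep_j$ form a Levi subsystem of type $A_{n-1}$, on which $\lambda$ has coordinates $(s_1\lambda_1,\dots,s_n\lambda_n)$. By the type A case, $\lambda_1+\lambda_2\le2$. Four possibilities remain.
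\begin{itemize}
\item Let $\lambda=(2,0,\dots,0)$. In type $C_n$ this is the adjoint module. In the other types, restrict to the roots in the span of $\ep_1$ and $\ep_2$. This gives a large module for $B_2$, or the module (1).
\item Let $\lambda=(1^k,0^{n-k})$. The module is small if $k\le2$, and also in type $C_3$. If $k\ge3$ and $n\ge4$, then suitable signs give a restriction $(1,1,-1,-1)$ or $(1,0,-1,-1)$ to $A_3$, and both are odd. If $k=3$ in type $B_3$, then the roots $\ep_1+\ep_2$ and $\ep_3$ give the module (1).
\item Let $\lambda=(\frac32,\frac12,\dots,\frac12)$. If $n\ge4$, there is a restriction $(\frac32,\frac12,-\frac12,-\frac12)$ to $A_3$, which is the module (4). In type $B_3$, the restriction $(\frac32,\frac12)$ to $B_2$ is large.
\item Let $\lambda=(\frac12,\dots,\frac12)$. Take the roots $\ep_1+\ep_2$, $\ep_3+\ep_4$ and $\ep_5+\ep_6$, together with $\ep_7+\ep_8$ if $n\ge8$, or with $\ep_7$ in type $B_7$. They give the module (2). The remaining spin and half-spin modules are small.
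\end{itemize}

\textbf{Type $F_4$.} Dominance means that $\lambda_2\ge\lambda_3\ge\lambda_4\ge0$ and $\lambda_1\ge\lambda_2+\lambda_3+\lambda_4$. The roots in the span of $\ep_1,\ep_2,\ep_3$ form a Levi subsystem of type $B_3$. So $(\lambda_1,\lambda_2,\lambda_3)$ is $(1,0,0)$, $(1,1,0)$ or $(\frac12,\frac12,\frac12)$. The third contradicts dominance, and the first two give $\omega_4$ and $\omega_1$.

\textbf{Type $E_n$.} Since $\Phi$ is simply laced, every subsystem of type $A_2$ or $A_3$ is a Levi subsystem. Let $\theta$ be the highest root. It lies in a subsystem of type $A_2$, so $\langle\lambda,\theta^\vee\rangle\le2$. If this number is $1$, then $\lambda$ is minuscule and $V$ is small.

Suppose that $\langle\lambda,\theta^\vee\rangle=2$ and $\lambda\ne\theta$. Let $\beta_1$ be the simple root adjacent to $-\theta$ in the extended Dynkin diagram. Its coefficient in $\theta$ is $2$ and its fundamental weight is $\theta$. Hence $\langle\lambda,\beta_1^\vee\rangle=0$. Choose a shortest path $-\theta,\beta_1,\dots,\beta_r$ in the extended diagram with $m:=\langle\lambda,\beta_r^\vee\rangle\ne0$. Then $r\ge2$ and $m\in\{1,2\}$. The path generates a subsystem of type $A_{r+1}$, on which $\lambda$ has coordinates $(0,2^r,2-m)$. So $\lambda$ has a restriction $(2,2,1,0)$ or $(2,2,0,0)$ to a subsystem of type $A_3$. Both are odd, a contradiction.
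\end{proof}

\section{The adjoint module and modules with finitely many orbits}\label{sec.small}

We now prove the first part of Theorem~\ref{small.intro}.

\begin{theorem}\label{thm.small}
The modules in \textup{(S1)}, \textup{(S2)} and \textup{(S3)} are even.
\end{theorem}

Our strategy is that of De Concini, Lusztig and Procesi \cite{DLP}. We cut $\B(x,H)$ by the orbits of a parabolic subgroup, and so reduce to a vector with an open orbit. We treat such vectors by applying Hodge theory to an analogue of the Steinberg variety.

\subsection{Two general lemmas}
A finite group is \textbf{ambivalent} if each of its elements is conjugate to its inverse. All complex representations of such a group are self-dual, and its quotients are again ambivalent. If a connected reductive group $M$ acts on a module containing $x$, we let $A(M,x)$ be the component group of the image of the stabilizer $M_x$ in $M/Z(M)$.

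\begin{lemma}\label{lem.open}
Let $M$ be a connected reductive group, and let $x$ be a vector with an open orbit in an $M$-module $V$. If $A(M,x)$ is ambivalent, then $\B_M(x,H)$ is even for every Hessenberg space $H\subseteq V$.
\end{lemma}

\begin{proof}
Put $X=\B_M(x,H)$ and $A=A(M,x)$. The equivariant map $M\times_{B_M}H\to V$ is smooth over the open orbit, so its fiber $X$ is smooth, projective and equidimensional. Consider
\[
Z=\{(y,m_1B_M,m_2B_M): y\in m_1H\cap m_2H\}.
\]
The variety $(M/B_M)^2$ has an affine paving that refines its decomposition into $M$-orbits, and $Z$ is a vector bundle over each orbit. So the Hodge structure on $H_c^*(Z)$ involves only the types $(p,p)$.

Let $Z^\circ\subseteq Z$ be the open subset on which $y\in Mx$. As $H_c^{j-1}(Z\setminus Z^\circ)$ has weights at most $j-1$, the map $\mathrm{gr}^W_jH_c^j(Z^\circ)\to\mathrm{gr}^W_jH_c^j(Z)$ is injective. Since $Z^\circ\cong M\times_{M_x}(X\times X)$ is smooth, Poincar\'e duality shows that each $\mathrm{gr}^W_kH^k(Z^\circ)$ involves only the types $(p,p)$.

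The map $Z^\circ\to Mx$ is smooth and projective, and its monodromy acts through $A$. By Deligne's theorem \cite[Th\'eor\`eme 4.1.1]{Del}, every monodromy invariant class in $H^k(X\times X)$ is restricted from $Z^\circ$. Therefore $H^k(X\times X)^A$ is a subquotient of $\mathrm{gr}^W_kH^k(Z^\circ)$, and it too involves only the types $(p,p)$.

Now suppose that $H^{p,q}(X)\ne0$. This is a self-dual representation of $A$, so its tensor square contains a nonzero invariant. That invariant lies in $H^{2p,2q}(X\times X)$, whence $p=q$.
\end{proof}

\begin{lemma}\label{lem.parabolic}
Let $P\ge B$ be a parabolic subgroup with unipotent radical $U_P$ and Levi factor $M\ge T$. Let $x\in V$, and suppose that $U_Px=x+V'$ for some $P$-submodule $V'\subseteq V$. Let $H\subseteq V$ be a Hessenberg space. If $\B_M(x,\dot wH+V')$ is even for every $w\in W$ with $B_M\le\dot wB\dot w^{-1}$, then $\B(x,H)$ is even.
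\end{lemma}

\begin{proof}
The sets $P\dot wB/B$, with $w$ as in the statement, are the $P$-orbits in $\B$. So it suffices to show that each $Y_w=\B(x,H)\cap P\dot wB/B$ is even. We have $P\cap\dot wB\dot w^{-1}=B_MU_w$, where $U_w=U_P\cap\dot wB\dot w^{-1}$. Put
\[
\Omega=\{mu\in MU_P:u^{-1}m^{-1}x\in\dot wH\},\qquad M'=\{m\in M:m^{-1}x\in\dot wH+V'\}.
\]
For every $m\in M$ we have $U_Pm^{-1}x=m^{-1}x+V'$. Hence $mu\mapsto(m,u^{-1}m^{-1}x)$ is a smooth surjection from $P$ onto $\{(m,y):y\in m^{-1}x+V'\}$, and its fibers are cosets of unipotent groups. The part of the target on which $y\in\dot wH$ is an affine bundle over $M'$, modeled on $V'\cap\dot wH$.

It follows that $\Omega\to M'$ is a smooth surjection with contractible fibers of constant dimension. As $U_w$ is contractible, the same is true of the induced map
\[
f:Y_w=\Omega/B_MU_w\longrightarrow M'/B_M=\B_M(x,\dot wH+V').
\]
If $r$ is the dimension of the fibers of $f$, then $Rf_!\Q\cong\Q[-2r]$. So $Y_w$ is even.
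\end{proof}

\begin{corollary}\label{cor.graded}
Let $\tau$ be a cocharacter of $G$ with centralizer $M$, and let $\g=\bigoplus\g[j]$ and $V=\bigoplus V[j]$ be the gradings it defines. Suppose that $x\in V[k]$, that $\g[j]x=V[k+j]$ for all $j\ge0$, and that $A(M,x)$ is ambivalent. Then $\B(x,H)$ is even for every Hessenberg space $H\subseteq V$.
\end{corollary}

\begin{proof}
We may assume that $\tau$ is a dominant cocharacter of $T$, with parabolic subgroup $P$. Put $V'=\bigoplus_{j>k}V[j]$. The orbit $U_Px$ is open in $x+V'$ by assumption, and it is closed because $U_P$ is unipotent. Also, $Mx$ is open in $V[k]$, and $\B_M(x,\dot wH+V')=\B_M(x,\dot wH\cap V[k])$. Now apply Lemmas~\ref{lem.open} and~\ref{lem.parabolic}.
\end{proof}

\subsection{The zero weight space of a Hessenberg space}\label{sec.zero}
In this subsection, $V$ is either the adjoint module of a connected reductive group or one of the modules in (S4). The nonzero weights of $V$ are then all the roots or all the short roots, and they have multiplicity one. If $\gamma$ and $\gamma'$ are nonzero weights whose difference is a root, then $\g_{\gamma-\gamma'}V_{\gamma'}=V_\gamma$, by the representation theory of $\mathfrak{sl}_2$. We fix a nondegenerate invariant symmetric form on $V$.

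Given a Hessenberg space $H\subseteq V$, let $J$ be the set of simple roots that occur in some positive weight $\gamma$ with $V_{-\gamma}\subseteq H$. Let $L$ be the corresponding Levi subgroup, with root system $\Phi_J$. We write
\begin{equation}\label{eq.N}
V_0\oplus\bigoplus_{\gamma\in\Phi_J}V_\gamma=V^L\oplus N,
\end{equation}
where $N$ is the sum of the nontrivial irreducible $L$-submodules of the left side.

\begin{lemma}\label{lem.zero}
The zero weight space $N_0$ is contained in $H$.
\end{lemma}

\begin{proof}
Suppose not. Then some $s\in H^\perp\cap V_0$ is not orthogonal to $N_0$, and so is not fixed by $L$. Hence $\g_\alpha s\ne0$ for some $\alpha\in J$. As $H^\perp$ is $B$-stable, $\alpha$ is a weight of $V$ and $V_\alpha\subseteq H^\perp$.

We claim that $V_\gamma\subseteq H^\perp$ for every positive weight $\gamma$ in which $\alpha$ occurs, and we argue by induction on the height. If $\gamma\ne\alpha$, then $\gamma=\beta+\gamma'$ with $\beta$ a simple root and $\gamma'$ a positive weight. If $\alpha$ occurs in $\gamma'$, then $V_\gamma=\g_\beta V_{\gamma'}\subseteq H^\perp$. Otherwise $\beta=\alpha$, and $V_\gamma=\g_{\gamma'}V_\alpha\subseteq H^\perp$. This proves the claim.

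Since $\alpha\in J$, we have $V_{-\gamma}\subseteq H$ for one such $\gamma$. This is a contradiction, because $V_\gamma$ and $V_{-\gamma}$ are not orthogonal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.small}}
We treat the three families in turn.

\textbf{Case (S1).} Here we allow $G$ to be any connected reductive group. Suppose first that $x=e\ne0$ is nilpotent. An $\mathfrak{sl}_2$-triple through $e$ gives a cocharacter $\tau$ with $e\in\g[2]$ and $[\g[j],e]=\g[j+2]$ for $j\ge0$. The group $A(M,e)$ is a quotient of the component group of the centralizer of $e$ in the adjoint group of $G$. That component group is a product of symmetric groups of degree at most five (see \cite[Chapters 6 and 8]{CM}), so it is ambivalent. Thus Corollary~\ref{cor.graded} applies.

For general $x$ we pass to a Levi subgroup, as Precup does in \cite{Pre}. Let $x=s+e$ be the Jordan decomposition. We may assume that the centralizer of $s$ in $\g$ is the Lie algebra $\mathfrak m$ of the Levi factor $M$ of a standard parabolic subgroup $P$. As $\mathrm{ad}(x)$ is invertible on the Lie algebra $\mathfrak u_P$ of $U_P$, we have $U_Px=x+\mathfrak u_P$. By Lemma~\ref{lem.parabolic}, it suffices to show that $\B_M(s+e,H')$ is even for every Hessenberg space $H'\subseteq\mathfrak m$.

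Suppose that this variety is nonempty, so that $s+e'\in H'$ for some $M$-conjugate $e'$ of $e$. Apply Section~\ref{sec.zero} to $H'\subseteq\mathfrak m$. The root components of $e'$ lie in $H'$, so $e'$ lies in the parabolic subalgebra of $\mathfrak m$ determined by $J$. Since $e'$ is nilpotent, its zero weight component lies in $N_0$. Lemma~\ref{lem.zero} now gives $e'\in H'$, and hence $s\in H'$. Therefore $\B_M(s+e,H')=\B_M(e,H')$, which is even.

\textbf{Case (S2).} Each of these modules is a constituent of the restriction of the adjoint module of $\widetilde G$ to a Levi subgroup. It is even by Case (S1) and Lemma~\ref{lem.levi}.

\textbf{Case (S3).} We replace $G$ by $G\times\C^*$, with $\C^*$ acting by scalars. This does not change the Hessenberg varieties. We need the following facts, which are classical for $G_2$ and are found in Igusa's paper \cite{Igu} for the spin groups.

The modules of dimensions $7$, $8$, $16$ and $32$ for $G_2$, $Spin_7$, $Spin_9$ and $Spin_{11}$ have invariants of degrees $2$, $2$, $2$ and $4$, respectively. Each nonzero level set of the invariant is one orbit, with stabilizer $SL_3$, $G_2$, $Spin_7$ or $SL_5$, respectively. We call the vectors in these level sets \emph{anisotropic}.

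To describe the other orbits, give the spin module in type $B_n$ its usual basis $v_I$, where $I\subseteq\{1,\dots,n\}$ and $v_I$ has weight $\omega_n-\sum_{i\in I}\ep_i$. The nonzero orbits on which the invariant vanishes have the following representatives:
\begin{itemize}
\item for $G_2$, a highest weight vector;
\item for $Spin_9$, the vectors $v_\varnothing$ and $v_\varnothing+v_{234}$;
\item for $Spin_{11}$, the vectors $v_\varnothing$, \ $v_\varnothing+v_{345}$, \ $v_\varnothing+v_{2345}$ and $v_1+v_{23}+v_{45}$, whose orbits have dimensions $16$, $23$, $25$ and $31$.
\end{itemize}
We check the hypotheses of Corollary~\ref{cor.graded} for every nonzero orbit.

For a highest weight vector $x$, choose $\tau$ so that $\C x$ is the top graded piece of $V$. Then $M_x$ contains the derived group of $M$, and $A(M,x)$ is trivial.

Next let $x$ be anisotropic, or one of the vectors $v_\varnothing+v_I$ above. We can choose $\tau$ (trivial in the first case) so that the top graded piece of $V$ is one of the four modules just listed, for a simple factor $G'$ of $M$, and so that $x$ is anisotropic in it. Then $Mx$ is open in that piece. The stabilizer $G'_x$ is connected, and the stabilizer in $G'$ of the line $\C x$ acts on it by roots of unity whose order divides the degree of the invariant. Since the center of $Spin_{11}$ acts by $\pm1$, we get $|A(M,x)|\le2$ in all cases.

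Finally, let $x=v_1+v_{23}+v_{45}$, and take $\tau=(2,1,1,1,1)$. Then $M$ has derived group $SL_4$, and
\[
V[1]=\C v_1\oplus\textstyle\bigwedge^2\C^4,\qquad V[2]=\C\{v_2,v_3,v_4,v_5\},\qquad V[3]=\C v_\varnothing .
\]
The center of $M$ scales the two summands of $V[1]$ independently, and $v_{23}+v_{45}$ is a nondegenerate bivector. So $Mx$ is open in $V[1]$, and the image of $M_x$ in $PGL_4$ is the connected group $PSp_4$. The root vectors for $\ep_2,\dots,\ep_5$ send $x$ to a basis of $V[2]$, and the root vector for $\ep_1$ sends $x$ to a basis of $V[3]$. This completes the proof. \qed

\section{The little adjoint modules}\label{sec.little}

The next result finishes the proof of Theorem~\ref{small.intro}.

\begin{theorem}\label{thm.little}
The modules in \textup{(S4)} are even.
\end{theorem}

The reduction to a Levi subgroup used for the adjoint module is not available here, because the stabilizer of a semisimple vector need not be a Levi subgroup. We first treat Hessenberg spaces with no negative weights, and then reach all others by a Fourier transform. This use of the Fourier transform is borrowed from Springer theory. See \cite{PS} for adjoint Hessenberg varieties, and \cite{Gri,Hen} for symmetric pairs.

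For a module $V$ whose nonzero weights are roots, we put
\[
V_+=\bigoplus_{\gamma\in\Phi^+}V_\gamma,\qquad V_\ge=V_0\oplus V_+ .
\]

\subsection{Four families of modules}\label{sec.four}
We need the modules in the following table, in which $p(m)$ is the number of partitions of $m$.
\[
\begin{array}{|c|c|c|c|c|}\hline
G&V&\widetilde\g&W_0&\text{number of nilpotent orbits}\\ \hline
GL_m&\mathfrak{sl}_m&-&S_m&p(m)\\
Sp_{2m}\ (m\ge2)&\omega_2&\mathfrak{sl}_{2m}&S_m&p(m)\\
Spin_{2m+1}\ (m=3,4)&\omega_1&\mathfrak{so}_{2m+2}&S_2&2\\
F_4&\omega_4&\mathfrak e_6&S_3&3\\ \hline
\end{array}
\]
In the last three rows, $\widetilde\g=\g\oplus V$ is the eigenspace decomposition for a diagram involution $\sigma$, and Jordan decompositions are taken in $\widetilde\g$. We use the following standard facts (see \cite{KR}, \cite[Chapter 9]{CM} and \cite{Hen}).
\begin{itemize}
\item[(a)] The Weyl group acts on $V_0$ through $W_0$. A general element of $V$ is conjugate into $V_0$, and $\C[V]^G\cong\C[V_0]^{W_0}$ by restriction.
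\item[(b)] The number of nilpotent orbits is as shown, and so equals the number of irreducible representations of $W_0$. The stabilizers of nilpotent elements are connected. (Their reductive parts are products of symplectic groups in the second row, and are $F_4$, $Spin_7$ and $G_2$ in the last.)
\item[(c)] Every nonzero nilpotent $e\in V$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\g$ and $f\in V$.
\end{itemize}

\begin{lemma}\label{lem.nil}
Let $G$ be a product of groups from the table and of groups acting trivially, and let $V$ be the direct sum of the corresponding modules and a trivial module. If $e\in V$ is a sum of nilpotent elements of the nontrivial summands, then $\B(e,H)$ is even for every Hessenberg space $H\subseteq V$.
\end{lemma}

\begin{proof}
Let $\tau$ be the cocharacter defined by the triples in (c). Then $e\in V[2]$, and the representation theory of $\mathfrak{sl}_2$ gives $\g[j]e=V[j+2]$ for $j\ge0$. The group $M_e$ is a Levi factor of $G_e$, so it is connected by (b). Apply Corollary~\ref{cor.graded}.
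\end{proof}

\subsection{Hessenberg spaces with no negative weights}

\begin{proposition}\label{prop.upper}
Let $V$ be a module in \textup{(S4)}. If $H\subseteq V_\ge$ is a Hessenberg space, then $\B(x,H)$ is even for every $x\in V$.
\end{proposition}

\begin{proof}
The group $B$ acts trivially on $V_\ge/V_+$. So for $gB\in\B(x,H)$, the component $s\in V_0$ of $g^{-1}x$ is well defined. Now $V_0$ lies in a Cartan subalgebra of $\widetilde\g$, and $s$ is conjugate in $\widetilde\g$ to the semisimple part of $x$. Hence $s$ takes only finitely many values. Thus $\B(x,H)$ is a finite disjoint union of closed subsets
\[
Y_s=\{gB:g^{-1}x\in s+(H\cap V_+)\},\qquad s\in H\cap V_0 .
\]

Fix $s$ with $Y_s\neq\varnothing$, and let $V^s$ be the centralizer of $s$ in $V$. For a short root $\gamma$, the space $\g_\gamma\oplus V_\gamma$ is the sum of two root spaces of $\widetilde\g$ that are exchanged by $\sigma$. The eigenvalues of $\mathrm{ad}(s)$ on them are opposite. So either $V_\gamma\subseteq V^s$ or $\g_\gamma s=V_\gamma$. Removing the components of the second kind in order of increasing height, we see that every element of $s+V_+$ is $B$-conjugate to an element of $s+(V^s\cap V_+)$.

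We may therefore assume that $x=s+e$ with $e\in V^s\cap V_+$. Likewise, every point of $Y_s$ has a representative $g$ such that $g^{-1}x=s+e'$ with $e'\in H\cap V^s\cap V_+$. Both expressions are Jordan decompositions, so $g\in G_s$ and $e'=g^{-1}e$. It follows that
\[
Y_s=\{g(G_s\cap B)\in G_s/(G_s\cap B): g^{-1}e\in H\cap V^s\cap V_+\}.
\]
This is a finite disjoint union of Hessenberg varieties for the $G_s^\circ$-module $V^s$, each taken at a nilpotent vector.

In type $C_n$, the module $V$ consists of the traceless self-adjoint operators on a symplectic space, and $G_s$ is the product of the symplectic groups of the eigenspaces of $s$. In type $F_4$, the pair $(G_s^\circ,V^s)$ is $(F_4,V)$, or $(Spin_9,\C^9\oplus\C)$, or $Spin_8$ acting trivially on $V_0$. In every case Lemma~\ref{lem.nil} shows that $Y_s$ is even.
\end{proof}

\subsection{The Fourier transform}
For a Hessenberg space $H$ in a $G$-module $V$, let $K_H$ be the direct image of the constant sheaf $\Q$ under the proper map $G\times_BH\to V$. The stalk of $K_H$ at $x$ is $H^*(\B(x,H))$. By the decomposition theorem, in its equivariant form \cite{BBD,BL}, $K_H$ is a direct sum of shifts of simple $G$-equivariant perverse sheaves.

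\begin{proposition}\label{prop.fourier}
Let $G$ be a product of groups from the table in Section~\ref{sec.four}, and let $V$ be the direct sum of the corresponding modules. Let $H$ be a Hessenberg space containing $V_\ge$. Then every indecomposable summand of $K_H$ is an even shift of a summand of $K_{V_\ge}$.
\end{proposition}

\begin{proof}
Identify $V$ with $V^*$. The Fourier--Sato transform is an autoequivalence of the derived category of conic complexes on $V$. It commutes with proper direct image along the base of a vector bundle, and it takes the constant sheaf on a subbundle of rank $r$ to the constant sheaf on the annihilator, shifted by $-2r$ (see \cite[\S3.7]{KS}). So it takes $K_H$ to $K_{H^\perp}[-2\dim H]$. Since $V_\ge^\perp=V_+$, it is enough to show that every indecomposable summand of $K_{H^\perp}$ is an even shift of a summand of $K_{V_+}$.

We have $H^\perp\subseteq V_+$, so both complexes are supported on the nilpotent cone. By (b), their indecomposable summands are shifts of the complexes $\IC(\mathcal O)$ attached to the nilpotent orbits $\mathcal O$. By Lemma~\ref{lem.nil}, the stalks of both complexes lie in even degrees. Looking at a point of $\mathcal O$, we see that all the shifts with which $\IC(\mathcal O)$ occurs in either complex have the same parity. It remains to show that every $\IC(\mathcal O)$ occurs in $K_{V_+}$.

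Let $W_0$ now be the product of the groups in the table. By (a), the map $G\times_BV_\ge\to V$ factors through $V\times_{V_0/W_0}V_0$. Over a dense open subset of $V$, the latter is a $W_0$-torsor onto which $G\times_BV_\ge$ surjects. The torsor is connected, since $G\times_BV_\ge$ is irreducible. So, over a smaller open subset, the local system $\mathcal H^0(K_{V_\ge})$ contains the regular representation of $W_0$. Consequently $K_{V_\ge}$ has at least as many indecomposable summands, up to isomorphism and shift, as $W_0$ has irreducible representations. The same is then true of $K_{V_+}$. By (b), every $\IC(\mathcal O)$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.little}]
Let $H\subseteq V$ be a Hessenberg space, and define $J$, $L$ and $N$ as in Section~\ref{sec.zero}. Let $P=LU_P$ be the corresponding standard parabolic subgroup. Every connected component of $J$ contains a short root. So each component is of type $A$ with all roots short, or of type $C_m$ with $m\ge2$, or of type $B_3$ or $F_4$. Up to isogeny and a central torus acting trivially, $(L,N)$ is therefore a pair to which Proposition~\ref{prop.fourier} applies.

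We claim that
\begin{equation}\label{eq.claim}
V_\beta\subseteq H\ \text{ for every positive short root $\beta$ that is not orthogonal to $J$.}
\end{equation}
The short roots in $\Phi_J$ have the same span as $J$, so $\beta$ is not orthogonal to some short root $\gamma\in\Phi_J$. The roots in the span of $\beta$ and $\gamma$ form a Levi subsystem of type $A_1$ or $A_2$, and $V_{-\gamma}$ generates its adjoint module. Hence $\g_\beta\g_\gamma V_{-\gamma}=V_\beta$. As $\g_\gamma V_{-\gamma}\subseteq N_0\subseteq H$ by Lemma~\ref{lem.zero}, the claim follows.

Put
\[
R=H\cap\bigoplus_{\beta\in\Phi^+\setminus\Phi_J}V_\beta,\qquad V'=(H\cap V^L)\oplus R .
\]
By \eqref{eq.N}, Lemma~\ref{lem.zero} and \eqref{eq.claim}, we have
\[
H=(H\cap N)\oplus V',\qquad N_\ge\subseteq H\cap N,\qquad H\cap V_\ge=N_\ge\oplus V' .
\]
Suppose that $\beta$ is a weight of $R$, that $\alpha\in J$, and that $\beta-\alpha$ is a weight of $V$. Since $\beta$ and $\beta-\alpha$ have the same length, $\beta-\alpha$ is not orthogonal to $\alpha$. By \eqref{eq.claim}, it is a weight of $R$. Thus $R$ and $V'$ are $P$-stable. Moreover, $\mathfrak u_PN_0\subseteq R$, and $N_0$ generates $N$ as an $L$-module, so $\mathfrak u_PN\subseteq R$. Hence $N\oplus V'$ is $P$-stable, and $U_P$ acts trivially on its quotient $N$.

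Given an $L$-equivariant complex on $N$, we can therefore pull it back to $N\oplus V'$, extend it equivariantly to $G\times_P(N\oplus V')$, and take the direct image on $V$. This functor is additive and commutes with shifts. By proper base change, it sends $K_{H'}$ to $K_{H'\oplus V'}$ for every Hessenberg space $H'\subseteq N$.

Applying the functor to Proposition~\ref{prop.fourier}, we find that $K_H$ is a direct sum of even shifts of summands of $K_{H\cap V_\ge}$. The stalks of $K_{H\cap V_\ge}$ lie in even degrees, by Proposition~\ref{prop.upper}. So the stalks of $K_H$ do too, and $\B(x,H)$ is even for every $x\in V$.
\end{proof}

\end{document}
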